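\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{convention}{Convention}
\newtheorem{future}{Future Work}

\newcommand{\EXPSPACE}{\ensuremath{\mathsf{EXPSPACE}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\SL}{\ensuremath{\mathsf{SL}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\Any}{\mathrm{Any}}
\newcommand{\Stop}{\mathrm{End}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\varepsilon}
\newcommand{\tran}[1]{\xrightarrow{#1}}
\newcommand{\er}{\mathord{\$}}
\newcommand{\et}{\mathord{\diamond}}

\title{Straight-Line String Constraints with One Word and One Automaton:
A Short Proof of $\EXPSPACE$-Completeness}
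\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin and Barcel\'o proved that satisfiability is $\EXPSPACE$-complete for
straight-line string constraints built from concatenation, finite-state
transducers and regular constraints. We give a short, self-contained proof of
both bounds. For the upper bound, we write all variables on a single word. A
constraint then becomes a sequence of steps of one kind: append to the word a
transduction of itself. One product construction undoes such a step, and
iterating it reduces satisfiability to graph reachability. For the lower bound,
we use the fact that $k$ rounds of separating even from odd positions transpose
a table of width $2^k$, and test its width along the way. The transducers may
be nondeterministic, the double-exponential bound on solutions follows at once,
and hardness holds over a binary alphabet.
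\end{abstract}

\section{Introduction}

Programs that build web pages glue strings together and pass them through
sanitisers and decoders. A constraint language for such programs therefore
needs both concatenation and finite-state transducers. The combination is
undecidable in general, but Lin and Barcel\'o \cite{LB16} showed that its
\emph{straight-line fragment}, in which each variable is assigned at most once
and from earlier variables, is $\EXPSPACE$-complete. The fragment has since
become the basis of several string solvers \cite{HJLRV18,CHLRW19,ZAM19}.

The proof of this theorem is longer than one might expect. The upper bound of
\cite{LB16} cuts the variables into exponentially many pieces, rewrites the
constraint in terms of the pieces, and then calls on a $\PSPACE$ algorithm for
acyclic rational constraints \cite{BFL13}. Later work replaces that algorithm
by alternating automata \cite{HJLRV18}, or propagates regular constraints
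backwards one variable at a time \cite{CHLRW19}. The latter method is much
simpler, but its published exponential-space analysis is for functional
transducers. The lower bound of \cite{LB16} gives every tape cell a binary
address and tracks windows of three cells through repeated copying.

\begin{example}\label{ex:intro}
Consider the constraint $y=R(x)\wedge z=yxy\wedge P(z)$, where $R$ is a
transducer and $P$ a regular language. The difficulty is that values are
reused. The possible values of $z$ need not form a regular language, and the
two occurrences of $y$ must agree even if $R$ is nondeterministic. Now let the
program record its values on one word, with $u$ for $x$ and $v\in R(u)$ for $y$:
\[
\e\Rightarrow u\Rightarrow u\#\Rightarrow u\#v\Rightarrow u\#v\#
\Rightarrow u\#v\#v\Rightarrow u\#v\#vu\Rightarrow u\#v\#vuv
\Rightarrow u\#v\#vuv\#.
\]
Each step appends something that a transducer can output while reading the
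current word. The regular constraint is a regular property of the last word.
\qed
\end{example}

\paragraph{Contribution:}
We prove the theorem of Lin and Barcel\'o in full, using no result other than
Savitch's theorem. The upper bound follows Example~\ref{ex:intro}. Since there
is only one word and one kind of step, we need only one automaton and one
operation on it (Lemma~\ref{lm:pre}). The lower bound iterates the assignment
$x:=\mathrm{even}(x)\cdot\mathrm{odd}(x)$, which turns the rows of a
computation table into its columns (Lemma~\ref{lm:transpose}). It needs no
addresses or counters. Both halves build on earlier ideas, notably the
pipeline of Zhu, Akama and Minamide \cite{ZAM19}, backward propagation
\cite{CHLRW19}, and the copy-and-delete gadget of \cite{LB16}.

\paragraph{Organisation:}
Section~\ref{sec:prelim} sets up notation and Section~\ref{sec:lang} recalls
the constraint language. Section~\ref{sec:sl} states and proves the theorems.
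Section~\ref{sec:rw} compares the proof with earlier ones and says where its
ingredients come from.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Regular languages:}
For a finite alphabet $\Gamma$, put $\Gamma_\e=\Gamma\cup\{\e\}$. An
\emph{automaton} over $\Gamma$ has a finite set $Q$ of states, sets
$I,F\subseteq Q$ of initial and final states, and transitions $q\tran{a}q'$
with $a\in\Gamma_\e$. A \emph{run on $w$} is a path whose labels concatenate to
$w$, and its \emph{length} is its number of transitions. It is \emph{accepting}
if it leads from $I$ to $F$. An \emph{NFA} is an automaton without
$\e$-transitions.

\paragraph{Transducers and rational relations:}
A \emph{transducer} $T$ is defined in the same way, with labels
$(a,b)\in\Gamma_\e\times\Gamma_\e$ that are concatenated componentwise. We
write $v\in T(w)$ if $T$ has an accepting run on $(w,v)$. The set $T(w)$ may be
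empty or infinite.

\paragraph{Computational complexity:}
$\EXPSPACE$ is the class of problems decidable in space $2^{p(n)}$ for some
polynomial $p$. By Savitch's theorem \cite{Sav70}, the class does not change if
we allow nondeterminism. Hardness refers to polynomial-time many-one reductions.

\section{The Core Constraint Language}\label{sec:lang}

We use the language of \cite{LB16}. Variables range over $\Sigma^*$, where
$\Sigma$ is a finite alphabet.

\begin{definition}[String constraints]
A \emph{string constraint} has the form $\chi\wedge\psi$. Here $\chi$ is a
conjunction of \emph{equations} $y=y_1\cdots y_d$ (with $d\geq0$ and
repetitions allowed) and $y=R(x)$, where $R$ is a transducer over $\Sigma$. The
formula $\psi$ is a Boolean combination of \emph{atoms} $P(x)$, where $P$ is an
NFA over $\Sigma$.
\end{definition}

An assignment $\iota$ of words to variables satisfies $y=y_1\cdots y_d$ if
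$\iota(y)=\iota(y_1)\cdots\iota(y_d)$. It satisfies $y=R(x)$ if
$\iota(y)\in R(\iota(x))$, and $P(x)$ if $P$ accepts $\iota(x)$. As in
\cite{LB16}, an equality between a variable and a constant word is treated as
an atom. A \emph{solution} is an assignment that satisfies $\chi\wedge\psi$,
and \textsc{Satisfiability} asks whether a given constraint has one.

\section{The Straight-Line Fragment}\label{sec:sl}

\begin{definition}[Straight-line constraints \cite{LB16}]
A string constraint is in $\SL$ if its variables can be listed as
$x_1,\ldots,x_m$ so that each $x_i$ is the left-hand side of at most one
equation, and the right-hand side of that equation mentions only variables
$x_j$ with $j<i$. A variable that is not a left-hand side is a \emph{source}.
\end{definition}

Such a listing can be found by topological sorting, so we assume it is given.

\begin{theorem}[Lin and Barcel\'o]\label{th:main}
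\textsc{Satisfiability} for $\SL$ is $\EXPSPACE$-complete. The upper bound
holds when $\Sigma$ is part of the input, and the lower bound holds for
$\Sigma=\{0,1\}$.
\end{theorem}

The same argument gives their bounded model property.

\begin{theorem}[Lin and Barcel\'o]\label{th:bmp}
There is a polynomial $p$ such that every satisfiable $\varphi\in\SL$ has a
solution of total length at most $2^{2^{p(|\varphi|)}}$.
\end{theorem}

\subsection{Upper Bound of Theorem~\ref{th:main}}

Let $\varphi=\chi\wedge\psi$ be in $\SL$. Put $\Gamma=\Sigma\cup\{\#\}$, where
$\#$ is a new letter. For a transducer $T$ over $\Gamma$, write
\[
w\Rightarrow_T w' \qquad\text{if}\qquad w'=wv \ \text{ for some } v\in T(w).
\]

\begin{convention}
Each automaton and transducer over $\Gamma$ is given an \emph{idle} loop at
every state, labelled $\e$ or $(\e,\e)$ respectively. This does not change what
it accepts.
\end{convention}

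\paragraph{Step 1: Writing the variables on one word}
The \emph{code} of an assignment $\iota$ is the word
$\iota(x_1)\#\cdots\iota(x_m)\#$. \emph{Field $j$} of a word is the maximal
$\#$-free factor just before its $j$-th $\#$. We use three kinds of
transducers, all of size polynomial in $|\varphi|$. On any input, $\Any$
outputs an arbitrary word of $\Sigma^*$, and $\Stop$ outputs $\#$. For a
transducer $R$ over $\Sigma$, the transducer $R^{(j)}$ counts $\#$'s to find
field $j$, runs $R$ on that field, and outputs nothing else. With $\Id$ the
identity on $\Sigma^*$, give each variable a list of transducers:
\[
\begin{array}{l@{\qquad}l}
x_i \text{ is a source:} & \Any,\ \Stop\\[2pt]
x_i=R(x_j): & R^{(j)},\ \Stop\\[2pt]
x_i=x_{j_1}\cdots x_{j_d}: & \Id^{(j_1)},\ldots,\Id^{(j_d)},\ \Stop.
\end{array}
\]
Let $T_1,\ldots,T_n$ be the lists of $x_1,\ldots,x_m$, one after another. Then
$n=O(|\varphi|)$.

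\begin{lemma}\label{lm:chain}
We have $\e\Rightarrow_{T_1}\cdots\Rightarrow_{T_n}w$ iff $w$ is the code of an
assignment satisfying $\chi$.
\end{lemma}

\begin{proof}
Start the list of $x_i$ on a word $u_1\#\cdots u_{i-1}\#$, where each
$u_j\in\Sigma^*$. The list consults only fields $j<i$, and appending does not
alter these. So it appends exactly the words $u_i\#$ in which $u_i$ is,
respectively, any word of $\Sigma^*$, any word of $R(u_j)$, or
$u_{j_1}\cdots u_{j_d}$. The lemma follows by induction on $i$.
\end{proof}

Next, let $\A_n$ be the subset automaton that evaluates $\psi$ on a code. Its
state consists of the number of $\#$'s read (at most $m$) and, for each atom
$P(x_j)$ of $\psi$, the set of states that $P$ can reach on the part of field
$j$ read so far. A state is final if the count is $m$ and $\psi$ holds when an
atom is declared true iff its set contains a final state. Thus $\A_n$ accepts
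the code of $\iota$ iff $\iota$ satisfies $\psi$. Its states have polynomially
many bits, and its initial states, final states and transitions can be
recognised in polynomial time.

\paragraph{Step 2: Undoing one step}
Let $\A$ be an automaton and $T$ a transducer. We want to read $w$ and check
that $\A$ accepts $wv$ for some $v\in T(w)$. To do so, we guess the state $s$
that $\A$ reaches after $w$, and run two copies of $\A$ side by side. One reads
$w$ and must end in $s$. The other starts in $s$ and reads the output of $T$.

Formally, the states of the automaton $\Pre_T(\A)$ are the tuples $(q,p,r,s)$,
where $q,r,s$ are states of $\A$ and $p$ is a state of $T$.
\begin{itemize}
\item $(q,p,r,s)$ is initial iff $q$ and $p$ are initial and $r=s$.
\item $(q,p,r,s)$ is final iff $p$ and $r$ are final and $q=s$.
\item For $a\in\Gamma_\e$, we have $(q,p,r,s)\tran{a}(q',p',r',s')$ iff $s'=s$
and, for some $b\in\Gamma_\e$,
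\[
q\tran{a}q',\qquad p\tran{(a,b)}p',\qquad r\tran{b}r'.
\]
\end{itemize}
Taking $a=b=\e$ shows that $\Pre_T(\A)$ again has idle loops.

\begin{lemma}\label{lm:pre}
$\Pre_T(\A)$ accepts $w$ iff $\A$ accepts some $w'$ with $w\Rightarrow_T w'$.
Moreover, an accepting run of length $\ell$ on $w$ yields one of length $2\ell$
on such a $w'$.
\end{lemma}

\begin{proof}
Take an accepting run of $\Pre_T(\A)$ on $w$ of length $\ell$, and let $v$ be
the concatenation of the labels $b$ that witness its transitions. The
$p$-components show that $v\in T(w)$. The $q$-components form a run on $w$ from
an initial state to $s$, and the $r$-components form a run on $v$ from $s$ to a
final state. Together these are an accepting run of $\A$ on $wv$ of length
$2\ell$.

Conversely, take accepting runs of $T$ on $(w,v)$ and of $\A$ on $wv$. Cut the
latter, at a state $s$, into a run on $w$ and a run on $v$. We merge the three
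runs as follows. Whenever the next transition of either run of $\A$ is an
$\e$-transition, perform it while the other two runs idle. Otherwise, perform
the next transition of $T$, say with label $(a,b)$. At the same time, advance
the run on $w$ if $a\neq\e$ and the run on $v$ if $b\neq\e$; a run that does
not advance idles. The labels match because $T$ reads $w$ and writes $v$. The
result is an accepting run of $\Pre_T(\A)$ on $w$.
\end{proof}

\paragraph{Step 3: Searching the last automaton}
Put $\A_{i-1}=\Pre_{T_i}(\A_i)$ for $i=n,\ldots,1$. By Lemma~\ref{lm:pre},
$\A_0$ accepts $\e$ iff $\A_n$ accepts some $w$ with
$\e\Rightarrow_{T_1}\cdots\Rightarrow_{T_n}w$. So Step~1 gives
\begin{equation}\label{eq:main}
\varphi\text{ is satisfiable}\iff\A_0\text{ accepts }\e.
\end{equation}

Let $N$, polynomial in $|\varphi|$, bound the size of each $T_i$ and the number
of bits in a state of $\A_n$. If states of $\A_i$ have $\beta_i$ bits, then
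$\beta_{i-1}\leq3\beta_i+N$, and hence $\beta_{i-1}+N\leq3(\beta_i+N)$. So
every $\beta_i$ is at most $S:=2N\cdot3^n$.

We do not build the automata $\A_i$. We only test whether a state is initial,
whether it is final, and whether a triple is a transition. By definition, a
test for $\A_{i-1}$ compares components, scans $T_i$, and calls tests for
$\A_i$ one at a time. The recursion has depth $n$, stores $O(S)$ bits per
level, and ends in a polynomial-time test for $\A_n$. Each test therefore runs
in exponential space.

To decide \eqref{eq:main}, guess an initial state of $\A_0$ and follow
$\e$-transitions nondeterministically until a final state is met, keeping only
two consecutive states in memory. By Savitch's theorem, the problem is in
$\EXPSPACE$. \qed

\subsection{Proof of Theorem~\ref{th:bmp}}

If $\varphi$ is satisfiable, a shortest accepting run of $\A_0$ on $\e$ repeats
no state, so its length is less than $2^S$. Applying Lemma~\ref{lm:pre} $n$
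times gives a word $w$ with $\e\Rightarrow_{T_1}\cdots\Rightarrow_{T_n}w$ and
an accepting run of $\A_n$ on $w$ of length less than $2^{n+S}$. Thus $w$ is
the code of a solution, and $|w|<2^{n+S}$. \qed

\subsection{Lower Bound of Theorem~\ref{th:main}}

Fix a one-tape Turing machine $\M$ that works in exponential space and makes at
least one step before accepting. From an input $u$, compute in polynomial time
a number $k$, in unary, such that $2^k>|u|$ and $\M$ on $u$ stays within the
first $2^k$ cells. We build a constraint $\varphi_u$ that is satisfiable iff
$\M$ accepts $u$.

Write configurations as words over an alphabet $\Delta$, with one letter per
cell and the state attached to the scanned letter. Let $\Pi=\Delta\times\Delta$.
A \emph{row} is a word over $\Pi$; it has a top track and a bottom track. A row
is \emph{legal} if its top track is a configuration from which $\M$ reaches the
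bottom track in one step. The legal rows form a fixed regular language, since
their two tracks agree except in at most two adjacent cells at the head. A
\emph{table} is a word
\[
t=r_1\er\,r_2\er\cdots r_h\er\,\et
\qquad(h\geq1,\ r_1,\ldots,r_h\in\Pi^*),
\]
where $\er$ and $\et$ are new letters. Then $\M$ accepts $u$ iff some table has
the following two properties.
\begin{description}
\item[(H)] All rows are legal, the top track of $r_1$ is the initial
configuration on $u$ padded with any number of blanks, and the bottom track of
$r_h$ is accepting.
\item[(V)] All rows have length $2^k$, and the bottom track of each row but the
last equals the top track of the next row.
\end{description}
The tables satisfying (H) are accepted by an NFA $H_u$ computable in polynomial
time, namely a product of one automaton for each of the three conditions. We
check (V) by transposing the table.

Number the positions of each row from $0$. For $b\in\{0,1\}$, let $D_b$ be the
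two-state deterministic transducer that copies $\er$ and $\et$ and keeps, in
each row, just the letters at positions congruent to $b$ modulo $2$. Let $V$ be
a fixed NFA for the words in $((\Pi\er)^+\et)^+$ in which every factor
$(a,c)\,\er\,(a',c')$ has $c=a'$. Define
\[
\varphi_u\ :=\ H_u(x_0)\ \wedge\ V(x_k)\ \wedge\ \bigwedge_{i=0}^{k-1}
\bigl(y_i=D_0(x_i)\ \wedge\ z_i=D_1(x_i)\ \wedge\ x_{i+1}=y_iz_i\bigr).
\]
This constraint is in $\SL$ and is computable in polynomial time. The value of
$x_0$ determines all other values. For instance, with $k=2$ and
$a,\ldots,h\in\Pi$,
\[
x_0=abcd\er\,efgh\er\et,\qquad
x_1=ac\er eg\er\et\ bd\er fh\er\et,\qquad
x_2=a\er e\er\et\ b\er f\er\et\ c\er g\er\et\ d\er h\er\et.
\]

\begin{lemma}\label{lm:transpose}
If $x_0$ is a table $t$ and the equations of $\varphi_u$ hold, then $V$ accepts
$x_k$ iff $t$ satisfies \textup{(V)}.
\end{lemma}

\begin{proof}
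For $0\leq j<2^i$, let $t_{i,j}$ be the table obtained from $t$ by keeping, in
each row, the positions congruent to $j$ modulo $2^i$. Then $t_{0,0}=t$, and
$D_b$ maps $t_{i,j}$ to $t_{i+1,\,j+b2^i}$. Since $D_b$ acts on each table of a
concatenation separately, induction on $i$ gives
\[
x_i=t_{i,0}\,t_{i,1}\cdots t_{i,2^i-1}.
\]
Hence $x_k$ lies in $((\Pi\er)^+\et)^+$ iff every row of $t$ has exactly one
position in each residue class modulo $2^k$, that is, has length $2^k$. In that
case $t_{k,j}$ is column $j$ of $t$. The factors of $x_k$ in $\Pi\er\Pi$ are
then exactly the vertically adjacent pairs of letters of $t$, so the remaining
condition in $V$ is the remaining condition in (V).
\end{proof}

So $\varphi_u$ is satisfiable iff some table satisfies (H) and (V), that is,
iff $\M$ accepts $u$. Finally, encode the letters of $\Pi\cup\{\er,\et\}$ by
distinct binary words of one fixed length, and replace $H_u$, $V$, $D_0$ and
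$D_1$ by their images under this encoding. The encoding is injective and
commutes with concatenation, so the solutions of the new constraint are exactly
the encoded solutions of $\varphi_u$. This proves hardness over $\{0,1\}$ and
completes the proof of Theorem~\ref{th:main}. \qed

\section{Related Work and Future Work}\label{sec:rw}

\paragraph{Upper bounds:}
The proof in \cite{LB16} eliminates concatenation and then uses the theorem of
Barcel\'o, Figueira and Libkin \cite{BFL13} on acyclic constraints. Hol\'ik
\emph{et al.} \cite{HJLRV18} also reduce to acyclic constraints, and solve them
with succinct alternating automata. Our proof has neither of these two stages.

Steps 2 and 3 are an instance of backward propagation of regular constraints,
developed by Chen \emph{et al.} \cite{CCHLW18,CHLRW19} and extended by Hague
\emph{et al.} \cite{HJLMR25}. That method keeps automata for each variable,
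branches at concatenations, and intersects the automata that meet at a
variable. Its exponential-space analysis uses the fact that pre-images under
functions distribute over intersections \cite[Remark~2]{CHH20}. For
nondeterministic transducers, \cite{CHLRW19} obtains $\EXPSPACE$ by building on
\cite{LB16,HJLRV18} instead. We expect that keeping the products implicit, as
in Step~3, would also give this bound for the per-variable method. What the
single word saves is the bookkeeping: there is no branching, no family of
automata to intersect, and no separate construction for concatenation.

The view of a straight-line constraint as a pipeline acting on one word that
lists the variables is due to Zhu, Akama and Minamide \cite{ZAM19}. They model
each atomic constraint by a streaming string transducer and compose these
transducers. We use only ordinary transducers and never compose them. When $T$
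is the identity, Lemma~\ref{lm:pre} is the folklore construction for the square
root $\{w: ww\in L\}$ of a regular language, an operation already considered by
Maslov \cite{Mas70}. In general it combines that construction with the usual
product for the pre-image under a transducer.

\paragraph{Lower bounds:}
Copying a computation and deleting alternate parts of the two copies, until
only narrow columns remain, is the idea of \cite{LB16}. Their reduction also
uses binary counters to fix the width, six shifted copies to cover all windows
of three cells, and a new delimiter in each round. We avoid the counters
because the halving itself measures the width. We avoid the windows because a
row holds two consecutive configurations, which leaves only equalities to be
checked vertically. That iterated perfect shuffles transpose a matrix is
classical \cite{Sto71}.

\paragraph{Other results on the fragment:}
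Lin and Barcel\'o also prove a $\PSPACE$ bound for constraints of fixed
dimension, and extend the $\EXPSPACE$ bound to integer and character
constraints. These are separate theorems, and we have not reproved them. In
particular, our bound on the size of a state triples at every step, whatever
the dimension.

\begin{future}
Find equally short proofs of these two results.
\end{future}

\begin{thebibliography}{99}

\bibitem{BFL13}
P.~Barcel\'o, D.~Figueira, and L.~Libkin.
Graph logics with rational relations.
\emph{Logical Methods in Computer Science}, 9(3), 2013.

\bibitem{CCHLW18}
T.~Chen, Y.~Chen, M.~Hague, A.~W. Lin, and Z.~Wu.
What is decidable about string constraints with the ReplaceAll function.
\emph{Proc. ACM Program. Lang.}, 2(POPL), 2018. arXiv:1711.03363.

\bibitem{CHH20}
T.~Chen, M.~Hague, J.~He, D.~Hu, A.~W. Lin, P.~R\"ummer, and Z.~Wu.
A decision procedure for path feasibility of string manipulating programs with
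integer data type.
In \emph{ATVA}, 2020. arXiv:2007.06913.

\bibitem{CHLRW19}
T.~Chen, M.~Hague, A.~W. Lin, P.~R\"ummer, and Z.~Wu.
Decision procedures for path feasibility of string-manipulating programs with
complex operations.
\emph{Proc. ACM Program. Lang.}, 3(POPL), 2019. arXiv:1811.03167.

\bibitem{HJLMR25}
M.~Hague, A.~Je\.z, A.~W. Lin, O.~Markgraf, and P.~R\"ummer.
The power of regular constraint propagation.
Technical report, 2025. arXiv:2508.19888.

\bibitem{HJLRV18}
L.~Hol\'ik, P.~Jank\r{u}, A.~W. Lin, P.~R\"ummer, and T.~Vojnar.
String constraints with concatenation and transducers solved efficiently.
\emph{Proc. ACM Program. Lang.}, 2(POPL), 2018. arXiv:2010.15975.

\bibitem{LB16}
A.~W. Lin and P.~Barcel\'o.
String solving with word equations and transducers: towards a logic for
analysing mutation XSS.
In \emph{POPL}, 2016. Full version: arXiv:1511.01633.

\bibitem{Mas70}
A.~N. Maslov.
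Estimates of the number of states of finite automata.
\emph{Soviet Mathematics Doklady}, 11:1373--1375, 1970.

\bibitem{Sav70}
W.~J. Savitch.
Relationships between nondeterministic and deterministic tape complexities.
\emph{J. Comput. Syst. Sci.}, 4(2):177--192, 1970.

\bibitem{Sto71}
H.~S. Stone.
Parallel processing with the perfect shuffle.
\emph{IEEE Trans. Computers}, C-20(2):153--161, 1971.

\bibitem{ZAM19}
Q.~Zhu, H.~Akama, and Y.~Minamide.
Solving string constraints with streaming string transducers.
\emph{Journal of Information Processing}, 27, 2019.

\end{thebibliography}

\end{document}
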